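# Preconditioned Gradient Descent Solves the Overparameterized Burer–Monteiro Factorization in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider minimizing a convex function over $n\times n$ positive semidefinite matrices by local search on an $n\times r$ factor, when the function depends on a linear cost and on $m$ linear measurements. Known global guarantees for this approach either assume good conditioning or need $\mathrm{poly}(1/\epsilon)$ iterations. We prove that, with search rank $r=O(\sqrt m\log n)$, a preconditioned form of the Burer–Monteiro augmented Lagrangian method finds a certified $\epsilon$-optimal solution in $n^{O(1)}\log(1/\epsilon)$ perturbed gradient steps. The bound holds in the worst case and covers every semidefinite program with a bound on the size of a solution. It needs no strong convexity, growth condition, strict complementarity or genericity. The method preconditions both the factor and the residual. We also show that preconditioning the factor alone cannot give a linear rate to any method that descends along its steps.

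## 1 Introduction

Low-rank recovery and semidefinite programming both lead to convex problems of the form

$$
\phi^\star=\min_{M\succeq0}\ \phi(M),\qquad \phi(M)=\langle C,M\rangle+g(\mathcal A(M)). \tag{P}
$$

Here $\mathcal A(M)=(\langle A_i,M\rangle)_{i=1}^m$, and $g$ is a closed proper convex function, such as a least-squares loss or the indicator of a point. The Burer–Monteiro approach [7, 8] substitutes $M=XX^T$ with $X\in\mathbb R^{n\times r}$ and applies local search to $f(X)=\phi(XX^T)$. A search rank of about $\sqrt{2m}$ is enough to represent a solution, and it can be necessary [1, 21].

It is much less clear how quickly local search finds that solution. Zhang, Fattahi and Zhang [27] showed that a right preconditioner $(X^TX+\eta I)^{-1}$ gives gradient descent a local linear rate, whatever the excess rank and the conditioning of the solution. Their theorem assumes that $\phi$ is restricted strongly convex and that $\nabla\phi$ vanishes at the solution. Their global result also assumes a benign landscape. They left open whether preconditioning can deliver linear convergence without restricted strong convexity.

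For general semidefinite programs, the best guarantees are polynomial in $1/\epsilon$, and so exponential in the number of correct digits [4, 10, 22]. Interior-point methods, by contrast, are polynomial in $\log(1/\epsilon)$ on every instance. This paper shows that gradient descent on a low-rank factor can have the same property.

### 1.1 Summary of results

We minimize the augmented Lagrangian of (P) by perturbed gradient steps

$$
X_+=X-\alpha P^{-1}\nabla\mathcal L(X),\qquad P\propto C+\mathcal A^*(y)\succ0,
$$

where $y$ is the current multiplier. The penalty term is measured in the norm that $P$ induces on the residual. When descent stalls, a damped multiplier update changes both preconditioners.

**Global linear convergence.** With $r=O(\sqrt m\log n)$, the method reaches accuracy $\epsilon$ in $n^{O(1)}\log(1/\epsilon)$ expected gradient steps (Theorem 2). The data enter only through the logarithm of a size bound (Corollaries 3 and 4). The conditioning of $\mathcal A$ and of the solution plays no role. The search rank is optimal up to a factor $O(\log n)$.

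**Optimality certification.** Every multiplier is strictly dual feasible, so the output comes with a duality-gap certificate. Randomness affects only the running time.

**Necessity of reweighting.** We give a $3\times3$ least-squares problem on which no method that descends on $f$ along its steps has a local linear rate, for any preconditioner and any search rank (Proposition 9).

**Limitations.** The polynomial has a large degree, and we do not claim to be faster than interior-point methods. Each multiplier update factors an $n\times n$ and an $m\times m$ matrix, so the $O(n)$ iteration cost of [27] is not retained. We work in real arithmetic. We also assume access to the proximal map of $g$, which is in closed form for semidefinite programs and least squares.

### 1.2 Related work

**Benign landscape.** For generic costs and under a smoothness condition, spurious second-order points disappear once $r(r+1)/2>m$ [6]. This threshold is essentially sharp [25]. For worst-case Max-Cut costs, spurious local minima persist up to $r=n/2$ [20]. Under strong convexity, the threshold is governed by the condition number [28].

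**Iteration complexity.** The smoothed analyses of Bhojanapalli et al. [4], Pumir et al. [22], and Cifuentes and Moitra [10] perturb the cost and then bound the time to reach an approximate second-order point. To solve the unperturbed problem, the perturbation must shrink with $\epsilon$, and the bounds become polynomial in $1/\epsilon$. The low-rank augmented Lagrangian method of Monteiro et al. [19] also has such a bound. Lemma 12 below is a version of the main lemma of these smoothed analyses. The difference is that our perturbation has a fixed size in a metric that changes.

**Ill-conditioning and overparameterization.** Linear or nearly linear rates are known under restricted isometry [26], under sharpness or quadratic growth of the convex loss [13], and under fourth-order growth [12]. Ding [14] studies growth and error bounds for overparameterized factorizations. Garber [15] proves a linear rate for a Frank–Wolfe method under quadratic growth. These rates depend on regularity constants of the instance. We know of no earlier bound polynomial in $n$ and $\log(1/\epsilon)$ for gradient descent on a factor with $r\ll n$ that holds for all instances.

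**Rescaling.** The idea of turning the output of a low-accuracy method into a change of metric comes from the rescaling algorithms of Chubanov [9], Peña and Soheili [23], and Lourenço et al. [18]. Our potential function is close to that of dual scaling [3]. Those methods work with full-rank matrices. Iterates of the form "low rank plus a multiple of the identity" appear in Bellavia et al. [2]. Here a thin random block takes the place of the identity (Lemma 13).

**Notations.** $\mathbb S^n$ is the space of symmetric $n\times n$ matrices, with $n\ge2$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. The convex conjugate of $g$ is $g^*$, and $\mathcal A^*(y)=\sum_i y_iA_i$. The $A_i\in\mathbb S^n$ are linearly independ, so $m\le n^2$. A proximal evaluation minimizes $g$ plus a given strictly convex quadratic on $\mathbb R^m$.

## 2 Convergence Guarantees

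### 2.1 The algorithm

We begin with a strict feasibility assumption, which Corollaries 3 and 4 will remove.

**Assumption 1.** We are given $y_0$ with $C+\mathcal A^*(y_0)\succ0$ and a number $\Delta>0$. There exist $M_0\succ0$ and $\omega>0$, not known to the algorithm, such that

$$
\phi(M_0)+g^*(y_0)\le\Delta,\qquad \det M_0\cdot\det\big(C+\mathcal A^*(y_0)\big)\ge(\omega\Delta)^n .
$$

The state of the algorithm is a multiplier $y$ and a scale $t>0$. They determine the preconditioners

$$
P=t\,(C+\mathcal A^*(y)),\qquad Q_{ij}=\operatorname{tr}(A_iP^{-1}A_jP^{-1}),
$$

and the rescaled data

$$
\bar{\mathcal A}(N)=Q^{-1/2}\mathcal A(P^{-1/2}NP^{-1/2}),\qquad
h(z)=t\big[g(Q^{1/2}z)+g^*(y)-y^TQ^{1/2}z\big].
$$

By construction $\bar{\mathcal A}\bar{\mathcal A}^*=I$, and $h\ge0$ by the Fenchel–Young inequality. The constant $g^*(y)$ is needed only in the analysis.

The factor is $X=P^{-1/2}[Y,Z]$. The block $Y$ has $k=\lceil2\sqrt m\rceil$ columns. The block $Z$ has $k'=\lceil C_0\sqrt m\log n\rceil$ columns, where $C_0$ is an absolute constant. The remaining parameters depend only on $n$:

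$$
\delta=\frac1{100n},\quad \beta=\frac{\sqrt\delta}{200n},\quad \lambda=\frac{\beta^2\delta}{4\sqrt n},\quad \gamma=\frac{\delta^2\lambda}{2400n^8},\quad \xi=\frac{\delta\lambda^2\gamma}{10}.
$$

Starting from $y=y_0$ and $t=1/\Delta$, we repeat the following *round*.

1. **Perturb.** Draw a standard Gaussian $\Xi\in\mathbb R^{n\times k'}$ and set $Z=\sqrt\delta\,\Xi/\|\Xi\|_F$. Draw $G\in\mathbb S^n$ with independent entries on and above the diagonal, uniform on $[-\delta/n,\delta/n]$. Thus $\|Z\|_F^2=\delta$ and $\|G\|\le\delta$.

2. **Descend.** Define
$$
E(Y,z)=\tfrac12\|\bar{\mathcal A}(YY^T+ZZ^T)-z\|^2+\lambda\langle I+G,YY^T\rangle+\lambda h(z).
$$
Start at $Y=0$ and $z=\arg\min E(0,\cdot)$. Run perturbed gradient descent on $E(\cdot,z)$ from the current $Y$, with tolerance $\xi$ and failure probability $\xi^2/30$ (Lemma 6). Then replace $z$ by $\arg\min E(Y,\cdot)$. Repeat these two operations until $z$ moves by at most $\xi$.

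3. **Test.** With the final $Y$ and $z$, set
$$
w=\frac{\bar{\mathcal A}(YY^T+ZZ^T)-z}{\lambda},\qquad S=I+\bar{\mathcal A}^*(w),\qquad s=\max\{1,\|S\|\}.
$$
Discard the round unless all of the following hold:
$$
\|\bar{\mathcal A}^*(u)Z\|_F\ge2\beta\|u\|\quad\text{for all }u\in\mathbb R^m, \tag{T1}
$$
$$
S\succeq-2\delta I, \tag{T2}
$$
$$
\langle S,YY^T\rangle\le\delta\,(1+\|Y\|_F^2). \tag{T3}
$$

4. **Update.** If $t\ge3/\epsilon$ and $s\le1/\delta$, go to the final phase. Otherwise set
$$
\hat y=y+\frac{Q^{-1/2}w}{t},\qquad y_+=\frac{sy+\hat y}{s+1},\qquad t_+=\frac{1+1/s}{1+7\delta}\,t. \tag{1}
$$

The *final phase* is plain gradient descent on the residual. With $Z_0=Z$, it computes

$$
q_j=\bar{\mathcal A}(YY^T+Z_jZ_j^T)-z,\qquad Z_{j+1}=Z_j-2\bar{\mathcal A}^*(q_j)Z_j,\qquad X_j=P^{-1/2}[Y,Z_j]. \tag{2}
$$

To interpret a round, put $u=Q^{1/2}z$. Apart from a constant and the random cost $G$, the function $E/(\lambda t)$ equals

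$$
\langle C,XX^T\rangle+g(u)+y^T(\mathcal A(XX^T)-u)+\frac1{2\lambda t}\|Q^{-1/2}(\mathcal A(XX^T)-u)\|^2 .
$$

This is an augmented Lagrangian of the kind used in [7], and $\hat y$ is its usual multiplier update. A gradient step in $Y$ is a gradient step in the corresponding columns of $X$, preconditioned by $P^{-1}$.

### 2.2 Global convergence

**Theorem 2 (Polynomial time).** *Let Assumption 1 hold, let $0<\epsilon\le\Delta$, and put $L=\log\frac{7\Delta}{\epsilon\omega}$. The algorithm has search rank $r=k+k'=O(\sqrt m\log n)$. It reaches the final phase after at most $2(n+1)L$ multiplier updates, using an expected $n^{O(1)}L$ gradient steps and proximal evaluations.*

*At that point $C+\mathcal A^*(y)\succ0$, and the iterates (2) converge to a factor $X_\infty$ with*

$$
f(X_\infty)-\phi^\star\ \le\ f(X_\infty)+g^*(y)\ \le\ \epsilon .
$$

*Moreover, $\|P_0^{1/2}(X_j-X_\infty)\|_F\le e^{L/2}(1-\beta^2)^j$, where $P_0$ is the initial preconditioner and $\beta^2=\Theta(n^{-3})$.*

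The proof is in Sections 6 and 7. We first apply the theorem to losses of the kind studied in [27].

**Corollary 3 (Arbitrary convex losses).** *Let $\phi=g\circ\mathcal A$ with $g$ finite, convex and nonnegative. Suppose that $\phi$ has a minimizer over $M\succeq0$ of trace at most $R$, and that $\phi(M)\le B$ whenever $\|M\|_F\le6R$. For $\epsilon\le B$, we can find $X$ with $O(\sqrt m\log n)$ columns and $f(X)\le\phi^\star+3\epsilon$ in an expected $n^{O(1)}\log(2B/\epsilon)$ steps.*

*Proof.* Add the cost $C=(\epsilon/R)I$, which raises the optimal value by at most $\epsilon$. Since $g^*(0)\le0$, Assumption 1 holds with $y_0=0$, $M_0=(R/n)I$, $\Delta=2B$ and $\omega=\epsilon/(2nB)$. Theorem 2 gives

$$
\phi(X_\infty X_\infty^T)+(\epsilon/R)\|X_\infty\|_F^2\le\phi^\star+2\epsilon,
$$

so $\|X_\infty\|_F^2\le2R$. By convexity, $\phi$ is $B/(3R)$-Lipschitz on the ball of radius $3R$. Run the final phase until $\|X_jX_j^T-X_\infty X_\infty^T\|_F\le R\epsilon/B$. ∎

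**Corollary 4 (Arbitrary semidefinite programs).** *Consider $\min\{\langle C,M\rangle:\mathcal A(M)=b,\ M\succeq0\}$, scaled so that $\|C\|\le1$ and $\|\mathcal A(M)\|\le\|M\|_F$. Suppose that it has an optimal solution $M^\star$ of trace at most $R$. For $\epsilon\le R$, we can find $X$ with $O(\sqrt m\log n)$ columns such that*

$$
\|\mathcal A(XX^T)-b\|\le2\epsilon,\qquad \langle C,XX^T\rangle\le\langle C,M^\star\rangle+3\epsilon,
$$

*in an expected $n^{O(1)}\log(2R/\epsilon)$ steps.*

*Proof.* Let $M_0=M^\star+(\epsilon/n)I$. Let $g$ be the indicator of the constraints

$$
\mathcal A(M)=b+(\epsilon/n)\mathcal A(I),\qquad \operatorname{tr}M\le2R,
$$

which $M_0$ satisfies. We append the trace as a measurement unless $I$ is already in the span of the $A_i$, in which case the trace bound is implied.

Choose $y_0$ so that the dual slack is $C+2I\succeq I$. Then $g^*(y_0)\le4R$, and Assumption 1 holds with $\Delta=6R$ and $\omega=\epsilon/(6nR)$. The shift changes $b$ by at most $\epsilon$, and $\langle C,M_0\rangle\le\langle C,M^\star\rangle+\epsilon$. Run the final phase until $X_jX_j^T$ is within $\epsilon$ of its limit in nuclear norm. ∎

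## 3 Certifying Global Optimality via the Preconditioner

The preconditioner is a scaled dual slack, so it also serves as a certificate. For every $y$ and every $M$, the Fenchel–Young inequality gives

$$
\phi(M)+g^*(y)\ \ge\ \langle C+\mathcal A^*(y),M\rangle. \tag{3}
$$

Hence $P\succeq0$ certifies that $\phi^\star\ge-g^*(y)$. Taking $y=y_0$ in (3) shows that $\phi$ is coercive on the cone, so a minimizer $M^\star$ exists.

Call a state $(y,t)$ *valid* if

$$
P\succ0\qquad\text{and}\qquad a:=t\,(\phi^\star+g^*(y))\le1 .
$$

The initial state is valid by Assumption 1. In a valid state, the rescaled problem is bounded in terms of absolute constants, however ill-conditioned (P) may be.

**Proposition 5 (Rescaled problem).** *Let $(y,t)$ be valid. For $N\succeq0$ and $M=P^{-1/2}NP^{-1/2}$,*

$$
\operatorname{tr}N+h(\bar{\mathcal A}(N))=t\,(\phi(M)+g^*(y)). \tag{4}
$$

*The minimum of the left side is $a$. It is attained at $N^\star=P^{1/2}M^\star P^{1/2}$, which satisfies $\operatorname{tr}N^\star\le1$ and $h(\bar{\mathcal A}(N^\star))\le1$.*

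*Proof.* We have $\operatorname{tr}N=t\langle C,M\rangle+t\,y^T\mathcal A(M)$ and $Q^{1/2}\bar{\mathcal A}(N)=\mathcal A(M)$, which give (4). Both terms on its left side are nonnegative. ∎

## 4 Preliminaries

We use three published results.

**Lemma 6 (Perturbed gradient descent; Jin et al. [16, Algorithm 2 and Theorem 3]).** *Let $e:\mathbb R^d\to[0,\infty)$ have $\ell$-Lipschitz gradient and Hessian, with $\ell\ge1$, and let $e(x_0)\le1$. For $\xi,\pi\in(0,\frac12)$, perturbed gradient descent stops after $\mathrm{poly}(\ell,1/\xi,\log(d/\pi))$ steps. With probability at least $1-\pi$, its output satisfies $\|\nabla e\|\le\xi$ and $\nabla^2e\succeq-\xi I$.*

That algorithm takes descent steps between perturbations. Each perturbation raises $e$ by less than one. If the value does not then drop below its level before the perturbation, the algorithm returns the unperturbed point. Hence every iterate has $e\le e(x_0)+1$, and the output has $e\le e(x_0)$.

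**Lemma 7 (Matrix Bernstein; Tropp [24, Theorem 1.4]).** *Let $W_l$ be independent, centered, symmetric $m\times m$ matrices with $\lambda_{\max}(W_l)\le1$ and $\|\sum_l\mathbb EW_l^2\|\le\sigma^2$. Then*

$$
\Pr\Big[\lambda_{\max}\Big(\sum_lW_l\Big)\ge u\Big]\le m\exp\Big(-\frac{u^2/2}{\sigma^2+u/3}\Big).
$$

**Lemma 8 (Davidson and Szarek [11]).** *A standard Gaussian $d\times k'$ matrix with $d\le k'$ has smallest singular value at least $\sqrt{k'}-\sqrt d-u$, with probability at least $1-e^{-u^2/2}$.*

## 5 Local Sublinear Convergence of Descent on a Fixed Loss

We first explain why the algorithm reweights the residual. Consider

$$
\phi(M)=(M_{11}-1)^2+(M_{13}-M_{22})^2+M_{33}^2,\qquad M\in\mathbb S^3 .
$$

Its unique positive semidefinite minimizer is $e_1e_1^T$, which has rank one, and $\nabla\phi$ vanishes there. The chain of constraints follows the familiar examples of Sturm [17].

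**Proposition 9 (No preconditioner on the factor suffices).** *Let $r\ge1$ and $0<\theta\le\frac12$. Let $X_0\in\mathbb R^{3\times r}$ have first column $(1,\theta,\theta^2)^T$ and all other columns zero, so that $f(X_0)=\theta^8$. Let $X_1,\dots,X_j$ be any points such that $f\le f(X_0)$ on every segment $[X_i,X_{i+1}]$. If $f(X_j)\le f(X_0)/256$, then*

$$
j\ge\frac1{9\theta}=\frac19f(X_0)^{-1/8}.
$$

*Proof.* Write $x_1,x_2,x_3$ for the rows of $X$, and $v_1,v_2,v_3$ for the rows of a step. Along the step, each of the three residuals is a quadratic $p$ on $[0,1]$ with $|p|\le\theta^4$. Its leading coefficient is $2(p(0)+p(1)-2p(\frac12))$, which is at most $8\theta^4$ in magnitude. Therefore

$$
\|v_1\|^2\le8\theta^4,\qquad\|v_3\|^2\le8\theta^4,\qquad\big|\langle v_1,v_3\rangle-\|v_2\|^2\big|\le8\theta^4 .
$$

It follows that $\|v_2\|\le4\theta^2$.

At $X_j$, every residual is at most $\eta=\theta^4/16$ in magnitude. Thus

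$$
\|x_2\|^2\le\eta+\|x_1\|\|x_3\|\le\eta+\sqrt{\eta(1+\eta)}\le(0.52\,\theta)^2 .
$$

Initially $\|x_2\|=\theta$, so $4\theta^2j\ge0.48\,\theta$. ∎

The segment condition holds whenever the step size is justified by a descent inequality that also covers all shorter steps, as in [27]. For such methods, the number of steps needed to gain a constant factor diverges near the solution. The preconditioner is irrelevant, because the valley of $f$ is too curved for straight steps. Our algorithm avoids this obstruction by changing the function on which it descends.

## 6 Linear Convergence of the Preconditioned Method

In this section we analyze rounds that pass the tests. The argument is deterministic. We first show that a small residual can be removed exactly by moving $Z$.

**Lemma 10 (Restoring feasibility).** *Suppose that (T1) holds and $s\le1/\delta$. Then the iterates (2) converge to a matrix $Z_\infty$ with*

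$$
\bar{\mathcal A}(YY^T+Z_\infty Z_\infty^T)=z,\qquad\|Z_\infty\|_F^2\le4\delta,\qquad\|Z_j-Z_\infty\|_F\le\beta(1-\beta^2)^j .
$$

*Proof.* Since $\|w\|=\|S-I\|_F\le2\sqrt n/\delta$, we have $\|q_0\|=\lambda\|w\|\le\beta^2/2$.

Suppose that $\|Z_j-Z\|_F\le\beta$ and $0<\|q_j\|\le\beta^2/2$. Let $J(V)=\bar{\mathcal A}(Z_jV^T+VZ_j^T)$, so that the step is $D_j=J^*q_j=2\bar{\mathcal A}^*(q_j)Z_j$. We have $\|Z_j\|_F\le2\sqrt\delta$, and hence $\|J\|\le1$. Condition (T1) gives

$$
\|D_j\|_F\ge2(2\beta-\beta)\|q_j\|=2\beta\|q_j\| .
$$

Now $q_{j+1}=q_j-JD_j+\bar{\mathcal A}(D_jD_j^T)$, and $\|q_j-JD_j\|^2\le\|q_j\|^2-\|D_j\|_F^2$. Using $\|q_j\|\le\frac14$,

$$
\|q_{j+1}\|\le\|q_j\|-\frac{\|D_j\|_F^2}{2\|q_j\|}+\|D_j\|_F^2
\le\|q_j\|-\frac{\|D_j\|_F^2}{4\|q_j\|}
\le\|q_j\|-\frac\beta2\|D_j\|_F
\le(1-\beta^2)\|q_j\| .
$$

Summing shows that the path length is at most $2\|q_0\|/\beta\le\beta$, which closes the induction. The length remaining after step $j$ is at most $2\|q_j\|/\beta$. ∎

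The next lemma is the core of the proof. It shows that the undamped multiplier has a small duality gap relative to the size of its slack.

**Lemma 11 (Quality of the multiplier).** *In a valid state, suppose that a round passes the tests. Then*

$$
\hat a:=t\,(\phi^\star+g^*(\hat y))\le7\delta s .
$$

*If in addition $s\le1/\delta$, then $t\,(f(X_\infty)+g^*(y))\le3$.*

*Proof.* The final $z$ minimizes $E(Y,\cdot)$, so $w\in\partial h(z)$. Equivalently, $\hat y\in\partial g(Q^{1/2}z)$. The equality case of Fenchel–Young then gives

$$
\hat a=a+\langle w,z\rangle-h(z).
$$

Put $\tau=\|Y\|_F^2$. By the definition of $w$ and by (T3),

$$
\langle w,z\rangle=\langle S-I,\,YY^T+ZZ^T\rangle-\lambda\|w\|^2\le\delta(1+\tau)-\tau+\delta s .
$$

Since $h\ge0$, we obtain

$$
\hat a\le a-(1-\delta)\big(\tau+h(z)\big)+\delta+\delta s . \tag{5}
$$

If $s>1/\delta$, then (5) and $a\le1$ give $\hat a\le1+2\delta s\le3\delta s$.

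If $s\le1/\delta$, apply Proposition 5 to $N=YY^T+Z_\infty Z_\infty^T$ from Lemma 10:

$$
a\le t\,(f(X_\infty)+g^*(y))\le\tau+h(z)+4\delta . \tag{6}
$$

Substituting $\tau+h(z)\ge a-4\delta$ into (5) gives $\hat a\le\delta a+5\delta+\delta s\le7\delta s$.

For the last claim, note that

$$
t\,(C+\mathcal A^*(\hat y))=P^{1/2}SP^{1/2}. \tag{7}
$$

By (3) and (T2), $\hat a\ge\langle S,N^\star\rangle\ge-2\delta$. With $\delta s\le1$, inequality (5) yields $(1-\delta)(\tau+h(z))\le2+3\delta$. The right side of (6) is therefore at most $3$. ∎

**Proof of Theorem 2.** *Validity is preserved.* By (1) and (7),

$$
P_+=\frac{P^{1/2}(I+S/s)P^{1/2}}{1+7\delta}\ \succeq\ \frac{1-2\delta}{1+7\delta}\,P\ \succ\ 0 . \tag{8}
$$

Convexity of $g^*$ and Lemma 11 give

$$
t_+(\phi^\star+g^*(y_+))\le\frac{a+\hat a/s}{1+7\delta}\le1 .
$$

*A potential increases.* Let $\Psi=\log\det P+\log t$. An update changes $\Psi$ by

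$$
\log\det(I+S/s)+\log(1+1/s)-(n+1)\log(1+7\delta).
$$

If $\|S\|\ge1$, then (T2) shows that $S/s$ has an eigenvalue equal to $1$. If $\|S\|<1$, then $s=1$. In both cases the change is at least

$$
\log2+n\log(1-2\delta)-7(n+1)\delta\ \ge\ \tfrac12 .
$$

*The potential is bounded.* An update at most doubles $t$. If $t\ge3/\epsilon$, an update occurs only when $s>1/\delta$, and then it decreases $t$. Hence $t\le6/\epsilon$ throughout.

By (3) and Assumption 1, $\phi(M_0)-\phi^\star\le\phi(M_0)+g^*(y_0)\le\Delta$. Using (3) once more,

$$
\langle P,M_0\rangle\le t\,(\phi(M_0)+g^*(y))\le1+t\Delta\le7\Delta/\epsilon .
$$

The arithmetic–geometric mean inequality gives $\det(PM_0)\le(7\Delta/\epsilon)^n$. Initially $\det(P_0M_0)\ge\omega^n$ and $t=1/\Delta$. Also $\omega\le1$, since $\langle P_0,M_0\rangle\le1$. So $\Psi$ increases by at most $(n+1)L$ in total, and there are at most $2(n+1)L$ updates.

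*The final phase.* On entering it we have $t\ge3/\epsilon$, so Lemma 11 gives $f(X_\infty)+g^*(y)\le\epsilon$. By (8), each update shrinks $P$ by a factor of at most $e^{10\delta}$ in any direction. Thus $P\succeq e^{-L}P_0$, and Lemma 10 gives the stated rate.

Finally, Lemma 14 below shows that each round takes $n^{O(1)}$ steps and passes the tests with probability at least $0.7$, whatever the past. This proves the bound on the expected number of steps. ∎

## 7 Global Convergence of Each Round

It remains to show that gradient descent passes the tests. The random cost $G$ forces approximate stationary points to be nearly rank deficient, which rules out spurious local minima.

**Lemma 12 (Few small eigenvalues).** *With probability at least $0.9$ over $G$, every matrix*

$$
T=I+G+\bar{\mathcal A}^*(u),\qquad\|u\|\le2/\lambda,
$$

*has fewer than $k$ eigenvalues in $[-\gamma,\gamma]$.*

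The random block $Z$ keeps the Jacobian of the residual well conditioned, although it has far fewer than $m$ columns. The symmetry of the measurement matrices is essential here.

**Lemma 13 (A thin random block detects every measurement).** *Let $\mathcal V\subseteq\mathbb S^n$ be any subspace of dimension $m$. If $C_0$ is a large enough absolute constant, then with probability at least $0.9$,*

$$
\|A\,\Xi\|_F\ge\frac{\|A\|_F\|\Xi\|_F}{100n}\qquad\text{for all }A\in\mathcal V .
$$

The proofs are in Appendices A and B.

**Lemma 14 (Rounds succeed).** *In a valid state, a round takes $n^{O(1)}$ gradient steps and proximal evaluations. It passes the tests with probability at least $0.7$.*

*Proof.* *Number of steps.* We have $E\ge0$. Comparing with $z^\star=\bar{\mathcal A}(N^\star)$ and using Proposition 5, the starting value of $E$ is at most $\frac12(1+\delta)^2+\lambda\le1$.

Fix $z$ at the start of a call to gradient descent, and put $e=E(\cdot,z)$. Because $E\le1$ at that moment, both $\|z\|$ and $h(z)$ are $O(1/\lambda)$. Outside the ball $\|Y\|_F^2\le3/\lambda$, we have $e\ge\lambda(1-\delta)\|Y\|_F^2>2$.

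Let $\chi$ be a smooth radial cutoff that equals $1$ on this ball and $0$ outside the ball of twice the radius. The function $\tilde e=\chi e+3(1-\chi)$ has $n^{O(1)}$-Lipschitz gradient and Hessian. It agrees with $e$ on the smaller ball and exceeds $2$ outside it. The iterates of Lemma 6 on $\tilde e$ have value at most $2$. They therefore stay in the smaller ball and coincide with the iterates on $e$.

So each call takes $n^{O(1)}$ steps and does not increase $E$. Since $E(Y,\cdot)$ is $1$-strongly convex, moving $z$ by more than $\xi$ decreases $E$ by more than $\xi^2/2$. There are at most $1+2/\xi^2$ calls, and all of them succeed with probability at least $0.9$.

*The tests.* Assume that all calls succeed, and that the events of Lemma 12 and of Lemma 13, with $\mathcal V$ the range of $\bar{\mathcal A}^*$, both hold. This has probability at least $0.7$. Lemma 13 gives (T1) directly.

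Let $\rho$ be the residual at the end of the last call, before $z$ is updated, and let $T=I+G+\bar{\mathcal A}^*(\rho)/\lambda$. Since $E\le1$ and the last move of $z$ is at most $\xi$,

$$
\|\rho\|\le2,\qquad\|Y\|_F^2\le2/\lambda,\qquad\|T-S\|\le\delta+\xi/\lambda .
$$

The derivatives of $e$ are

$$
\nabla e(Y)=2\lambda TY,\qquad
\langle\nabla^2e(Y)[V],V\rangle=2\lambda\langle T,VV^T\rangle+\|\bar{\mathcal A}(YV^T+VY^T)\|^2 .
$$

Let $v\in\mathbb R^k$ be a unit vector minimizing $\sigma=\|Yv\|$. If $\sigma>0$, the range of $Y$ has dimension $k$. By Lemma 12, this range contains a unit vector $x$ with $\|Tx\|\ge\gamma$. Hence

$$
\gamma\sigma\le\|TY\|\le\frac{\xi}{2\lambda}.
$$

Taking $V=uv^T$ for unit vectors $u$ in the second-order condition gives

$$
\lambda_{\min}(T)\ge-\frac{\xi+4\sigma^2}{2\lambda}\ge-\frac{\xi}{2\lambda}-\frac{\xi^2}{2\lambda^3\gamma^2}\ge-\frac\delta{10}.
$$

Together with the bound on $\|T-S\|$, this proves (T2). Finally,

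$$
\langle S,YY^T\rangle\le\|TY\|_F\|Y\|_F+\Big(\delta+\frac\xi\lambda\Big)\|Y\|_F^2\le\delta\|Y\|_F^2+\frac{3\xi}{\lambda^2},
$$

and $3\xi/\lambda^2\le\delta$, which proves (T3). ∎

**Remark 15.** Section 6 uses only the three tests and the exact minimization over $z$. The bound on the number of multiplier updates therefore holds for any local solver and any smaller widths, whenever the tests pass.

The logarithm in the search rank comes only from $Z$. If only the optimal value and a dual certificate are wanted, one may take $Z=\sqrt{\delta/n}\,I$, which satisfies (T1) and need not be stored. The factor being optimized then has $\lceil2\sqrt m\rceil$ columns.

## 8 Conclusions

Preconditioning restores linear convergence to the overparameterized Burer–Monteiro factorization for every convex problem of the form (P), at a rate that is polynomial in the dimension. The search rank is within a logarithmic factor of what is needed to represent a solution. Gradient descent is only ever asked for inverse-polynomial accuracy. The high accuracy comes from accumulating its approximate certificates into the preconditioner. Proposition 9 shows that a descent method needs some change of the loss of this kind.

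Three questions remain open: whether the logarithm in the search rank can be removed, whether the polynomial can be made small enough to matter in practice, and whether the preconditioners can be stored in $O(nr+m)$ memory.

## Appendix A. Proof of Few Small Eigenvalues (Lemma 12)

The claim is trivial if $k>n$, so assume $k\le n$. Put

$$
\kappa=k(k+1)/2\ge2m,\qquad\sigma_0=\delta/n,\qquad B_0=2/\lambda .
$$

The ball $\|u\|\le B_0$ has a $\gamma$-net of size at most $(3B_0/\gamma)^m$. By Weyl's inequality, it suffices to show that for no $u$ in this net does $T$ have $k$ eigenvalues in $[-2\gamma,2\gamma]$.

Fix $u$, and suppose that $T$ has $k$ such eigenvalues, with orthonormal eigenvectors $U\in\mathbb R^{n\times k}$. Choose a set $\mathcal I$ of $k$ rows maximizing $|\det U_{\mathcal I}|$, and let $V=UU_{\mathcal I}^{-1}$. By Cramer's rule, the entries of $V$ lie in $[-1,1]$. Therefore

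$$
V_{\mathcal I}=I,\qquad\|V\|\le n,\qquad\|TV\|\le2\gamma\|V\|\le2\gamma n. \tag{9}
$$

Now fix $\mathcal I$ and condition on the entries of $G$ outside the $\mathcal I\times\mathcal I$ block. Suppose that two values of this block give matrices $T$ and $T'$, which admit $V$ and $V'$ as in (9). Since $T-T'$ is supported on the block,

$$
(T-T')_{\mathcal I\mathcal I}=V'^T(T-T')V=V'^T(TV)-(T'V')^TV .
$$

This matrix has norm at most $4\gamma n^2$. So (9) confines each of the $\kappa$ independent entries of the block to an interval of length $4\gamma n^2$. This has probability at most $(2\gamma n^2/\sigma_0)^\kappa$.

A union bound over $\mathcal I$ and the net gives a failure probability of at most

$$
n^k\Big(\frac{3B_0}{\gamma}\Big)^m\Big(\frac{2\gamma n^2}{\sigma_0}\Big)^\kappa\le\Big(\frac{2n^3\sqrt{3B_0\gamma}}{\sigma_0}\Big)^\kappa=10^{-\kappa}. \qquad ∎
$$

## Appendix B. Proof of the Random Block Lemma (Lemma 13)

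Let $A_1,\dots,A_m$ now denote an orthonormal basis of $\mathcal V$, and put $\nu=1/(1024n)$. We remove a few directions on which the measurements concentrate, and apply matrix concentration to the rest.

*Step 1: removing heavy directions.* For an orthogonal projector $\Pi$ and a unit vector $x$, define the $m\times m$ matrices

$$
\Gamma(\Pi)=\nu I+\big[\langle\Pi A_i,\Pi A_j\rangle\big]_{ij},\qquad K_x=\big[\langle A_ix,A_jx\rangle\big]_{ij}.
$$

If $x$ lies in the range of $\Pi$, then $\Gamma(\Pi-xx^T)=\Gamma(\Pi)-K_x$.

Start from $\Pi=I$. While some unit $x$ in the range of $\Pi$ has $\operatorname{tr}(\Gamma^{-1}K_x)>\sqrt m$, replace $\Pi$ by $\Pi-xx^T$. By concavity, each replacement lowers $\log\det\Gamma$ by more than $\sqrt m$. Since $\nu I\preceq\Gamma\preceq(1+\nu)I$, the process stops after

$$
d\le\sqrt m\,\log(1+1/\nu)\le k'/16
$$

replacements, provided $C_0$ is large enough. Fix the final $\Pi$ and $\Gamma$, and put $H=I-\Pi$. These do not depend on $\Xi$.

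*Step 2: concentration.* Let $A_i'=\sum_j(\Gamma^{-1/2})_{ij}A_j$. For a standard Gaussian vector $\zeta\in\mathbb R^n$, define

$$
F=[\Pi A_1'\zeta,\dots,\Pi A_m'\zeta]=\sum_{p=1}^n\zeta_pF_p .
$$

The stopping rule and the definition of $\Gamma$ give

$$
\sum_pF_pF_p^T=\sum_i\Pi A_i'^2\Pi\preceq\sqrt m\,I,\qquad\sum_pF_p^TF_p=I-\nu\Gamma^{-1}\preceq I .
$$

For a unit vector $c$, Wick's formula gives

$$
\mathbb E\|F^TFc\|^2=\Big\|\sum_pF_p^TF_pc\Big\|^2+\sum_{p,q}\|F_p^TF_qc\|^2+\sum_{p,q}\langle F_p^TF_qc,F_q^TF_pc\rangle .
$$

The first term is at most $1$ and the second is at most $\sqrt m$. By Cauchy–Schwarz, the third is at most the second. Thus $\mathbb E(F^TF)^2\preceq3\sqrt m\,I$.

Apply Lemma 7 to the $k'$ copies of $\mathbb E[F^TF]-F^TF$ given by the columns of $\Xi$, with $\sigma^2=3k'\sqrt m$ and $u=k'/2$. Except with probability $m\exp(-k'/(26\sqrt m))$, the sum of the copies of $F^TF$ is at least $k'(\frac12I-\nu\Gamma^{-1})$.

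Let $A=\sum_ic_iA_i$ with $\|c\|=1$. Evaluating this matrix inequality at $\Gamma^{1/2}c$ gives

$$
\|\Pi A\,\Xi\|_F^2\ge\frac{k'}2\big(\|\Pi A\|_F^2-\nu\big). \tag{10}
$$

We need two more events. By Chebyshev's inequality, $\|\Xi\|_F^2\le4nk'$ except with probability $1/(nk')$. By Lemma 8, $\|x^T\Xi\|\ge\sqrt{k'}/2$ for all unit $x$ in the range of $H$, except with probability $e^{-k'/32}$. Since $m\le n^2$, the three failure probabilities sum to at most $0.1$ when $C_0$ is large enough.

*Step 3: conclusion.* Let $A\in\mathcal V$ with $\|A\|_F=1$. If $\|\Pi A\|_F^2\ge2\nu$, then (10) gives $\|A\,\Xi\|_F^2\ge k'\nu/2$.

Otherwise, the symmetry of $A$ gives

$$
\|A-HAH\|_F^2=\|\Pi A\|_F^2+\|HA\Pi\|_F^2\le2\|\Pi A\|_F^2<4\nu .
$$

In particular $\|HAH\|_F\ge\frac12$. Hence

$$
\|A\,\Xi\|_F\ge\|HAH\,\Xi\|_F-2\sqrt\nu\,\|\Xi\|_F\ge\frac{\sqrt{k'}}4-4\sqrt{\nu nk'}=\frac{\sqrt{k'}}8 .
$$

In both cases,

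$$
\|A\,\Xi\|_F^2\ge\frac{k'}{2048n}\ge\frac{\|\Xi\|_F^2}{8192n^2}\ge\frac{\|\Xi\|_F^2}{(100n)^2}. \qquad ∎
$$
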